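\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{subsection}

\def\CC{{\mathbb C}}
\def\GG{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Zh{\widehat{\mathbb Z}}
\def\cB{{\mathcal B}}
\def\fS{{\mathfrak S}}
\def\fJ{{\mathfrak J}}
\def\fM{{\mathfrak M}}
\def\fN{{\mathfrak N}}
\def\fs{{\mathfrak s}}
\def\fj{{\mathfrak j}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Forms in many variables with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Birch's theorem on integral zeros of forms to weighted
homogeneous polynomials with arbitrary weights. The case of two distinct
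weights was recently treated by Flores Galiote and Yeon. Let $D$ be the
degree divided by the smallest weight. We prove the Hardy--Littlewood
formula, with a power saving, as soon as the codimension of the singular
locus exceeds an explicit function of $D$ alone. For a quasi-smooth form,
more than $36D2^D$ variables suffice. We also extend the theorem of
Browning and Heath-Brown on systems of differing degrees to weighted
systems, with their numerical bound unchanged, and we count rational
points on quasi-smooth weighted complete intersections of large dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{One form: from two weights to any number}
Let $F$ be a polynomial over $\ZZ$ in $n$ variables which is homogeneous
of degree $d$ when $x_i$ is given the weight $w_i>0$. We study the number
$$
\#\{x\in\ZZ^n\mid F(x)=0,\ |x_i|\le P^{w_i}\text{ for all }i\}
$$
for large $P$. If $F$ has many variables and is not too singular, this
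number should be asymptotic to $P^{w_1+\dots+w_n-d}$ times a product of
local densities. Write $\sigma$ for the dimension of the locus
$\nabla F=0$ in $\CC^n$, and put $D=d/\min_i w_i$.

When all weights equal $1$, Birch \cite{Birch} proved the expected formula
for $n-\sigma>(d-1)2^d$. His differencing argument only sees the part of
$F$ of highest ordinary degree. For unequal weights that part can be very
singular even if $\sigma=0$. A family of weighted quartics was treated by
Flores \cite{Flores}. Flores Galiote and Yeon \cite{FY} then formulated
the problem for general weights, and solved it when the weights take two
coprime values $w<w'$ with $d>ww'$, under the condition
\begin{equation}\label{eFY}
n-\sigma>(1+w'/w)\,D\,2^{D}.
\end{equation}
They isolate one bihomogeneous component of $F$ and adapt Schindler's
method \cite{Schindler} to it. They leave open the case of more than two
weights.

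We prove the formula for all weights, under a condition on $n-\sigma$
which involves only $D$ (Theorem \ref{mt1}). The number of distinct
weights plays no role. For instance, the theorem applies with an absolute
bound to forms of degree $4n$ with the weights $n,n+1,\dots,2n-1$,
although each multihomogeneous component of such a form is a single
monomial. For $\sigma=0$ our bound is within an absolute constant of
Birch's.

\subsection{Systems}
Browning and Heath-Brown \cite{BHB} extended Birch's theorem to systems of
forms whose degrees need not be equal. We show that their result remains
true for weighted forms, with the same numerical bound, if one reads
``degree'' as ``weighted degree'' (Theorem \ref{mt2}). For one form the
condition is $n-\sigma>(d-1)2^d$. A threshold of this size appears in
\cite[\S1.1]{FY} as a heuristic.

\subsection{Rational points}
Rational points of bounded height on weighted projective stacks are
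counted in \cite{Darda}. Corollary \ref{mt3} gives the corresponding
asymptotic formula over $\QQ$ for their quasi-smooth complete
intersections of large dimension.

\section{Conventions}

\subsection{Weighted forms}
Fix positive integers $w_1,\dots,w_n$. Put $\kappa=w_1+\dots+w_n$ and
$\tau\cdot x=(\tau^{w_1}x_1,\dots,\tau^{w_n}x_n)$. By a \emph{weighted
form} of degree $d$ we mean a nonzero $F\in\ZZ[x_1,\dots,x_n]$ without
linear terms such that $F(\tau\cdot x)=\tau^dF(x)$. In particular
$D\ge2$.

For a system $F=(F_1,\dots,F_R)$ of weighted forms of degrees
$d_1,\dots,d_R$, put $\Delta=d_1+\dots+d_R$. A zero of $F$ is
\emph{nonsingular} if the Jacobian matrix has rank $R$ there. The system
is \emph{quasi-smooth} if all its zeros in $\CC^n\setminus\{0\}$ are
nonsingular.

\subsection{The counting function and the local densities}\label{s:HL}
Fix a closed box $\cB\subset[-1,1]^n$ of positive volume with sides
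parallel to the axes, an integer $M\ge1$, and $x_0\in\ZZ^n$. Put
$$
N_F(P)=\#\{x\in\ZZ^n\cap P\cdot\cB\mid x\equiv x_0\bmod M,\ F(x)=0\}.
$$
We say that \emph{the Hardy--Littlewood formula holds} if the limits
\begin{align*}
\fJ&=\lim_{\eta_1,\dots,\eta_R\to0^+}\
 \frac{\vol\{x\in\cB\mid |F_j(x)|\le\eta_j\text{ for all }j\}}
      {2^R\eta_1\cdots\eta_R},\\
\fS&=\lim_{l\to\infty}\ (l!)^{R-n}\,
 \#\{x\bmod l!\mid x\equiv x_0\bmod M,\ F(x)\equiv0\bmod l!\}
\end{align*}
exist and
$$
N_F(P)=(\fS\fJ+o(1))\,P^{\kappa-\Delta}\qquad(P\to\infty).
$$
Call $F$ \emph{locally soluble} if it has a nonsingular zero in the
interior of $\cB$ and one in $x_0+M\ZZ_p^n$ for each prime $p$.

We use the following standard facts, see \cite{Birch}, \cite{Dav}. If the
usual singular series and singular integral converge absolutely, then the
limits $\fS$ and $\fJ$ exist and are their values. In that case $\fS$ is
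the product of the $p$-adic densities, and $\fS\fJ>0$ when $F$ is locally
soluble.

\subsection{Notation}\label{s:not}
For a vector $v$ we write $|v|$ for the supremum norm and $\|v\|$ for the
distance to the nearest integer vector. We put $e(t)=\exp(2\pi it)$.
Implied constants may depend on the forms, the weights, $\cB$, $M$, and on
an arbitrarily small $\varepsilon>0$.

A \emph{cone} is a nonempty Zariski closed subset of $\CC^m$ stable under
scalar multiplication. All its components contain $0$. Hence codimension
is subadditive for intersections of cones, and does not increase when a
cone is pulled back by a linear map.

\section{The main results}

\begin{theorem}\label{mt1}
Let $F$ be a weighted form of degree $d$, let $D=d/\min_iw_i$, and let
$\sigma=\dim\{x\in\CC^n\mid\nabla F(x)=0\}$. Assume one of the following:
\begin{itemize}
\item[(a)] $n-\sigma>2D^4\,6^D$;
\item[(b)] $n>36D\,2^D+2D^2\sigma$;
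\item[(c)] the weights take $t\ge2$ values, and
$n-\sigma>2t(D+1)^{t-2}D\,2^D$.
\end{itemize}
Then there is $\delta>0$ such that
$$
N_F(P)=\fS\fJ\,P^{\kappa-d}+O(P^{\kappa-d-\delta}).
$$
The singular series and integral converge absolutely, and $\fS\fJ>0$ if
$F$ is locally soluble.
\end{theorem}

For $t=2$ the bound in (c) is $4D2^D$, which is smaller than \eqref{eFY}
when $w'>3w$. The paper \cite{FY} also has finer criteria for two weights,
and we do not claim to improve on those.

Now let $F$ be a system, and let $r_e$ be the number of $j$ with $d_j=e$.
For $r_e>0$ let $B_e$ be the dimension of the locus in $\CC^n$ where the
gradients of these $r_e$ forms are linearly dependent. Put
$B(F)=\max_eB_e$. As in \cite{BHB}, put
$\Delta_e=\sum_{i\le e}ir_i$, $t_e=\sum_{i\ge e}2^{i-1}(i-1)r_i$, and
$$
n_0=\max_{e\in\{0,d_1,\dots,d_R\}}
\Big(\Delta_e(2^{e-1}+t_{e+1})+t_{e+1}+\sum_{i>e}t_ir_i\Big).
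$$
If all degrees equal $d$, this is Birch's number $R(R+1)(d-1)2^{d-1}$.

\begin{theorem}\label{mt2}
Let $F$ be a system of weighted forms with $n-B(F)>n_0$. Suppose that no
face of $\cB$ of codimension one lies in a coordinate hyperplane. Then the
Hardy--Littlewood formula holds, and $\fS\fJ>0$ if $F$ is locally soluble.
The condition $n-B(F)>n_0$ is satisfied when $F$ is quasi-smooth and
$$
n\ge\Delta^2\,2^{\max_jd_j-1}+R.
$$
\end{theorem}

The rational points of the stack $[(\{F=0\}\setminus\{0\})/\GG_m]$ are the
$\QQ^\times$-orbits of nonzero rational zeros of $F$. Call $x\in\ZZ^n$
\emph{primitive} if $p^{-1}\cdot x\notin\ZZ^n$ for all primes $p$. Each
orbit contains a primitive $x$, unique up to the action of $\pm1$. Its
\emph{height} is $\max_i|x_i|^{1/w_i}$. We count each orbit with weight
one over the order of its stabilizer in $\QQ^\times$.

\begin{cor}\label{mt3}
Let $F$ be quasi-smooth and as in Theorem \ref{mt1} or Theorem \ref{mt2},
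and take $\cB=[-1,1]^n$ and $M=1$. The number of rational points of height
at most $P$ is
$$
\Big(\frac{\fS\fJ}{2\zeta(\kappa-\Delta)}+o(1)\Big)P^{\kappa-\Delta}.
$$
The constant is positive if $F$ has a nonzero zero over every completion
of $\QQ$.
\end{cor}

\subsection{}
Two quantitative points remain open. We do not know whether the base $6$
in (a) can be replaced by $2$. In Theorem \ref{mt2} we obtain no power
saving, and the bound depends on the $d_j$ and not just on the ratios
$d_j/\min_iw_i$.

\subsection{}
For Theorem \ref{mt1} we difference along groups of variables whose
weights are only approximately equal. If the total discrepancy is less
than the smallest weight, the result is still exactly multilinear, and
only $e^{O(D)}$ choices of groups are needed to account for all monomials
of $F$. The discrepancy makes the resulting Diophantine approximation too
coarse by a power of $P$. A second estimate, which uses the weighted
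homogeneity of the multilinear form, recovers this loss.

For Theorem \ref{mt2} we pass to a homogeneous system. Replacing a
variable by a product of variables makes a weighted form homogeneous.
Cluckers \cite{Cluckers} used this, together with a comparison of critical
loci, for exponential sums over finite fields. We substitute a long
\emph{sum} of such products. The number of preimages of an integral point
is then governed by a positive continuous function on the ad\`eles, and
one can divide by this function.

\section{Bounds for multilinear forms}

Let $k\ge2$ and let $\Gamma:\ZZ^{n_1}\times\dots\times\ZZ^{n_k}\to\ZZ$ be
multilinear. For an index $s$ put $\hat n_s=\sum_{j\ne s}n_j$. Given
$h=(h_j)_{j\ne s}$, let $\Gamma_s(h)$ be the coefficient vector of the
linear form which $\Gamma$ induces on its $s$-th argument. Let
$Z_s\subset\CC^{\hat n_s}$ be the cone $\Gamma_s=0$. We recall an
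observation of Kopparty, Moshkovitz and Zuiddam with its proof.

\begin{lem}[\cite{KMZ}]\label{l:gr}
The codimension of $Z_s$ does not depend on $s$.
\end{lem}
\begin{proof}
Let $s\ne s'$. Let $Y_r$ be the set of values of the other $k-2$ arguments
for which the remaining bilinear form has rank $r$. Both $Z_s$ and
$Z_{s'}$ have codimension $\min(r+\codim Y_r)$, the minimum being taken
over the $r$ with $Y_r\ne\emptyset$.
\end{proof}

This codimension $g$ is the \emph{geometric rank} of $\Gamma$. The trivial
bound for integral points on a variety gives
\begin{equation}\label{etriv}
\#\{h\in\ZZ^{\hat n_s}\mid |h|\le T,\ \Gamma_s(h)=0\}\ll T^{\hat n_s-g}
\qquad(T\ge1).
\end{equation}

\begin{lem}\label{l:local}
For integers $q\ge1$ and real $\eta>0$ one has
\begin{align*}
q^{-\hat n_k}\,\#\{h\bmod q\mid\Gamma_k(h)\equiv0\bmod q\}
 &\ll q^{-g/(k-1)},\\
\vol\{h\in\RR^{\hat n_k}\mid |h|\le1,\ |\Gamma_k(h)|\le\eta\}
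 &\ll\eta^{g/(k-1)}.
\end{align*}
\end{lem}
\begin{proof}
A symmetric convex body $C\subset\RR^m$ contains at least
$2^{-m}\vol(C)/\det\Lambda$ points of a lattice $\Lambda$, see
\cite[Ch.~III]{Cassels}. When all but one of $h_1,\dots,h_{k-1}$ are
fixed, the congruence defines a lattice and the inequalities define a
symmetric convex body. Treating the $k-1$ arguments in turn, we bound the
two left hand sides, for any $T\ge1$, by a constant times
$$
T^{-\hat n_k}\#\{h\in\ZZ^{\hat n_k}\mid|h|\le T,\
 \Gamma_k(h)\equiv0\bmod q\}
$$
and
$$
T^{-\hat n_k}\#\{h\in\ZZ^{\hat n_k}\mid|h|\le T,\
 |\Gamma_k(h)|\le\eta T^{k-1}\}
$$
respectively. Take $T^{k-1}=cq$, resp.\ $T^{k-1}=c/\eta$, with $c>0$ small
in terms of $\Gamma$. Then all $h$ counted satisfy $\Gamma_k(h)=0$, and
\eqref{etriv} applies. If this choice gives $T<1$, the lemma is trivial.
\end{proof}

For $\alpha\in\RR$ and $A\in[1,\infty)^k$ put
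$$
U_s(A)=\prod_{j\ne s}A_j^{-n_j}\cdot
\#\{h\in\ZZ^{\hat n_s}\mid|h_j|\le A_j\ (j\ne s),\
\|\alpha\Gamma_s(h)\|\le A_s^{-1}\}.
$$
The next lemma is a version of Davenport's shrinking lemma
\cite[Ch.~12]{Dav} for $k$ different sizes. The case of two sizes is
essentially due to Schindler \cite[Lemma 3.1]{Schindler}.

\begin{lem}\label{l:shrink}
If $1\le T\le\min_jA_j$, then for some $s$ one has
$$
U_k(A)\ll T^{-\hat n_s}\,\#\Big\{h\in\ZZ^{\hat n_s}\ \Big|\ |h|\le T,\
\|\alpha\Gamma_s(h)\|\le\frac{T^{k-1}}{A_1\cdots A_k}\Big\},
$$
uniformly in $\alpha$, $A$ and $T$.
\end{lem}
\begin{proof}
For a lattice $\Lambda$ with successive minima $\lambda_i$, let
$\nu(\Lambda,Z)$ be the number of its points of norm at most $Z$. With
constants depending only on the dimension,
\begin{equation}\label{elat}
\nu(\Lambda,Z)\asymp\prod_i(1+Z/\lambda_i),\qquad
\nu(\Lambda,1)\asymp\nu(\Lambda^*,1)/\det\Lambda .
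\end{equation}
The first estimate is standard. The second follows from it by Minkowski's
second theorem and Mahler's theorem on the minima of the dual lattice
$\Lambda^*$, see \cite[Ch.~VIII]{Cassels}.

Let $j\ne s$ and fix the other $k-2$ arguments. Then $\alpha\Gamma_s$ is a
linear map $L$ of $h_j$. Consider the lattice
$$
\Lambda=\{(h/A_j,\ A_s(Lh-v))\mid h\in\ZZ^{n_j},\ v\in\ZZ^{n_s}\}.
$$
Its determinant is $A_j^{-n_j}A_s^{n_s}$, and its dual is
$$
\Lambda^*=\{(A_j(v'+L^{t}h'),\ -h'/A_s)\mid
 h'\in\ZZ^{n_s},\ v'\in\ZZ^{n_j}\}.
$$
Summing the second estimate of \eqref{elat} over the other arguments gives
$U_s(A)\asymp U_j(A)$. So all the $U_s$ are comparable, and we write $U$
for any of them.

Replacing $(A_j,A_s)$ by $(A_jZ,A_s/Z)$ replaces
$A_j^{-n_j}\nu(\Lambda,1)$ by $(A_jZ)^{-n_j}\nu(\Lambda,Z)$. By
\eqref{elat} the latter is comparable to a Laurent polynomial in $Z$ with
nonnegative coefficients, which is a convex function of $\log Z$. Its
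value at $Z=1$ is therefore bounded by a constant times the sum of its
values at $Z=T/A_j$ and $Z=A_s/T$. Summing again, we get
$U(A)\ll U(A')+U(A'')$, where $A'$ and $A''$ arise from $A$ by replacing
$(A_j,A_s)$ by $(T,A_jA_s/T)$ and $(A_jA_s/T,T)$.

Apply this as long as two entries exceed $T$, each time keeping the larger
term. The product of the entries does not change. After at most $k-1$
steps all entries except one, say the $s$-th, equal $T$. Now take $U=U_s$.
\end{proof}

\section{Estimates for weighted exponential sums}

\subsection{Frames}\label{s:frame}
In this section and the next two, $F$ is one weighted form. Put
$\omega_i=w_i/\min_jw_j$ and $X=P^{\min_jw_j}$. Thus $\omega_i\ge1$,
$P^{w_i}=X^{\omega_i}$ and $P^d=X^D$. We assume $X\ge2$.

Let $k\ge2$ and $0\le\lambda<1$. A \emph{frame} of length $k$ and defect
at most $\lambda$ is a sequence $I_1,\dots,I_k$ of nonempty subsets of
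$\{1,\dots,n\}$, not necessarily disjoint, such that
$$
a_1+\dots+a_k\ge D-\lambda,\qquad\text{where }a_s=\min_{i\in I_s}\omega_i.
$$
For $h_s\in\ZZ^{I_s}\subset\ZZ^n$ put
$$
\Gamma(h_1,\dots,h_k)=\partial_{h_1}\cdots\partial_{h_k}F .
$$
Each monomial in $x$ of the right hand side has $\omega$-degree at most
$\lambda<1$, so it is constant. Hence $\Gamma$ is an integral multilinear
form, independent of $x$. A $k$-fold difference is an average of the
corresponding $k$-fold derivative, so also
\begin{equation}\label{ediff}
\delta_{h_1}\cdots\delta_{h_k}F=\Gamma(h_1,\dots,h_k),
\end{equation}
where $\delta_h\phi(x)=\phi(x+h)-\phi(x)$. Moreover, with $e_i$ the
standard basis vectors,
\begin{equation}\label{ehom}
\Gamma(e_{i_1},\dots,e_{i_k})\ne0\quad\Longrightarrow\quad
\omega_{i_1}+\dots+\omega_{i_k}=D.
\end{equation}
The \emph{rank} of the frame is the geometric rank $g$ of $\Gamma$.

Fix a frame, and put
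$$
K=\frac{g}{(k-1)2^{k-1}},\qquad
S(\alpha)=P^{-\kappa}\sum_{\substack{x\in\ZZ^n\cap P\cdot\cB\\
 x\equiv x_0\bmod M}}e(\alpha F(x)).
$$
Let $V_s=\prod_{i\in I_s}X^{\omega_i}$. Let $E(\alpha)$ be the set of
$h=(h_1,\dots,h_{k-1})$ with $h_s\in\ZZ^{I_s}$ such that
$$
|h_{s,i}|\le X^{\omega_i}\quad(s<k,\ i\in I_s),\qquad
\|\alpha\Gamma(h,e_i)\|\le X^{-\omega_i}\quad(i\in I_k),
$$
and put $\rho(\alpha)=\#E(\alpha)/(V_1\cdots V_{k-1})$.

\begin{lem}\label{l:weyl}
One has $|S(\alpha)|^{2^{k-1}}\ll X^\varepsilon\rho(\alpha)$ and
$\rho(\alpha)\ll U_k(X^{a_1},\dots,X^{a_k})$.
\end{lem}
\begin{proof}
Detect the congruence by additive characters. It is then enough to bound
the sum of $e(\phi(x))$ over all integral points of $P\cdot\cB$, where
$\phi-\alpha F$ is linear. For any real function $\phi$ and any box
$\Omega\subset P\cdot\cB$, Cauchy's inequality in the variables outside
$I_s$ gives
$$
\Big|P^{-\kappa}\sum_{x\in\Omega}e(\phi(x))\Big|^2\ll
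\frac1{V_s}\sum_{h_s}\Big|P^{-\kappa}
\sum_{x\in\Omega\cap(\Omega-h_s)}e(\delta_{h_s}\phi(x))\Big|,
$$
where $h_s\in\ZZ^{I_s}$ and $|h_{s,i}|\le2X^{\omega_i}$. Use this for
$s=1,\dots,k-1$. By \eqref{ediff} the final phase is affine linear in the
$x_i$ with $i\in I_k$, with coefficients $\alpha\Gamma(h,e_i)$. Summing
over these variables we get
\begin{equation}\label{eweyl}
|S(\alpha)|^{2^{k-1}}\ll\frac1{V_1\cdots V_{k-1}}\sum_h\prod_{i\in I_k}
\min\Big(1,\frac{1}{X^{\omega_i}\|\alpha\Gamma(h,e_i)\|}\Big).
\end{equation}

Let $L_i$ be real linear forms, let $A_j,B_i\ge1$, and let $U$ be the
number of integral $y$ with $|y_j|\le A_j$ and $\|L_i(y)\|\le1/B_i$. A box
with sides $A_j$ contains at most $U$ integral points at which $(L_i)$
lies, modulo $1$, in a given box with sides $1/B_i$. Indeed, one can
subtract one such point from all of them. By covering with such boxes we
find, for $A'_j\ge A_j$,
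\begin{align*}
\sum_{|y_j|\le A'_j}\prod_i\min\Big(1,\frac1{B_i\|L_i(y)\|}\Big)
 &\ll U\prod_j\frac{A'_j}{A_j}\prod_i\log(2B_i),\\
\#\{y\mid|y_j|\le A'_j,\ \|L_i(y)\|\le1/B_i\}
 &\ll U\prod_j\frac{A'_j}{A_j}.
\end{align*}
In \eqref{eweyl}, apply the first inequality to $h_{k-1}$ and then the
second to each remaining $h_s$. This proves the first assertion. For the
other one, weaken the bounds $X^{-\omega_i}$ to $X^{-a_k}$, and use the
second inequality to shrink the range of each $h_s$ to
$|h_s|\le X^{a_s}$.
\end{proof}

For $Q\ge1$ let $\fM(Q)$ be the set of $\alpha\in\RR/\ZZ$ such that
$\|q\alpha\|\le QX^{\lambda-D}$ for some integer $q$ with $1\le q\le Q$.
These arcs are wider than the usual ones by the factor $X^\lambda$.

\begin{prop}\label{p:S}
\begin{itemize}
\item[(i)] If $1\le Q\le X^{k-1}$ and $\alpha\notin\fM(Q)$, then
$S(\alpha)\ll X^\varepsilon Q^{-K}$.
\item[(ii)] There is $c>0$ with the following property. If
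$\alpha=a/q+\gamma X^{-D}$ with $\gcd(a,q)=1$ and $q(1+|\gamma|)\le cX$,
then
$$
S(\alpha)\ll X^\varepsilon\big(q(1+|\gamma|)\big)^{-K}.
$$
\end{itemize}
\end{prop}
\begin{proof}
(i) Choose $C\ge1$ with $|\Gamma_s(h)|\le C|h|^{k-1}$ for all $s$ and $h$,
and define $T$ by $CT^{k-1}=Q$. We may assume $T\ge1$, and we have
$T\le X\le X^{a_j}$ for all $j$. By Lemmas \ref{l:weyl} and
\ref{l:shrink} there is $s$ with
$$
\rho(\alpha)\ll T^{-\hat n_s}\#\{h\mid|h|\le T,\
\|\alpha\Gamma_s(h)\|\le QX^{\lambda-D}\}.
$$
A nonzero coordinate of $\Gamma_s(h)$, for an $h$ counted here, would put
$\alpha$ in $\fM(Q)$. So $\rho(\alpha)\ll T^{-g}$ by \eqref{etriv}, and
(i) follows from Lemma \ref{l:weyl}.

(ii) Let $h\in E(\alpha)$ and put $y_{s,i}=X^{-\omega_i}h_{s,i}$, so that
$|y|\le1$. For $i\in I_k$ we have
$\Gamma(h,e_i)=X^{D-\omega_i}\Gamma(y,e_i)$ by \eqref{ehom}. Hence
$$
\alpha\Gamma(h,e_i)=\frac aq\,\Gamma(h,e_i)
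 +\gamma X^{-\omega_i}\Gamma(y,e_i).
$$
For small $c$, both $X^{-\omega_i}$ and the absolute value of the last
term are less than $1/(2q)$. The inequality
$\|\alpha\Gamma(h,e_i)\|\le X^{-\omega_i}$ therefore forces $q$ to divide
$\Gamma(h,e_i)$, and then gives $|\gamma\Gamma(y,e_i)|\le1$. Thus
$$
\Gamma_k(h)\equiv0\bmod q,\qquad|\Gamma_k(y)|\ll(1+|\gamma|)^{-1}.
$$
For $h$ in a fixed class modulo $q$, the cells $h+[0,q)^{\hat n_k}$ are
disjoint. In the coordinates $y$ they have volume
$q^{\hat n_k}/(V_1\cdots V_{k-1})$, and their sides are at most
$q/X\le(1+|\gamma|)^{-1}$. So they lie in a set of the form $|y|\le2$,
$|\Gamma_k(y)|\ll(1+|\gamma|)^{-1}$. Lemma \ref{l:local} bounds both the
volume of this set and the number of classes which occur. We obtain
$$
\rho(\alpha)\ll q^{-g/(k-1)}(1+|\gamma|)^{-g/(k-1)},
$$
and conclude by Lemma \ref{l:weyl}.
\end{proof}

\section{The asymptotic formula for a frame of large rank}

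Call a frame of length $k$ \emph{good} if, for some $\lambda\in[0,1)$, its
defect is at most $\lambda$ and its rank satisfies
$$
g>2^{k-1}\max\Big(D,\ \frac{2-\lambda}{1-\lambda}\,(k-1)\Big).
$$
Put
$$
S_{q,a}=(qM)^{-n}\sum_{\substack{x\bmod qM\\x\equiv x_0\bmod M}}
 e\Big(\frac{aF(x)}q\Big),\qquad
I(\gamma)=\int_\cB e(\gamma F(x))\,dx,
$$
and
$$
\fS(y)=\sum_{q\ge1}\ \sum_{a\in(\ZZ/q\ZZ)^\times}S_{q,a}\,e(-ay/q),\qquad
\fJ(z)=\int_\RR I(\gamma)e(-\gamma z)\,d\gamma .
$$

\begin{prop}\label{p:circle}
Suppose that $F$ has a good frame. Then $\fS(y)$ and $\fJ(z)$ converge
absolutely. There is $\delta>0$ such that, uniformly in $y\in\ZZ$, the
number of $x\in\ZZ^n\cap P\cdot\cB$ with $x\equiv x_0\bmod M$ and $F(x)=y$
is
$$
P^{\kappa-d}\big(\fS(y)\fJ(y/P^d)+O(P^{-\delta})\big).
$$
\end{prop}
\begin{proof}
The hypothesis says that $K(k-1)>D$ and $(K-2)(1-\lambda)>\lambda$. In
particular $K>2$, and we can choose $\theta$ with $0<\theta<1-\lambda$ and
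$\theta(K-2)>\lambda$.

Split $S$ into classes modulo $qM$ and compare each part with an integral.
The meshes are at most $qM/X$, so
\begin{equation}\label{emajor}
S(a/q+\gamma X^{-D})=S_{q,a}I(\gamma)+O\big(q(1+|\gamma|)/X\big).
\end{equation}
The main term does not depend on $X$. Take for $X$ a large constant times
$(q(1+|\gamma|))^{K+1}$ and use Proposition \ref{p:S}(ii). For
$\gcd(a,q)=1$ this gives
\begin{equation}\label{econv}
S_{q,a}I(\gamma)\ll\big(q(1+|\gamma|)\big)^{-K+\varepsilon}.
\end{equation}
Since $S_{1,0}$ and $I(0)$ are nonzero, the series and the integral
converge absolutely.

The number to be estimated is
$P^\kappa\int_{\RR/\ZZ}S(\alpha)e(-\alpha y)\,d\alpha$. The measure of
$\fM(Q)$ is $O(Q^2X^{\lambda-D})$. Using Proposition \ref{p:S}(i) on
dyadic ranges of $Q$ between $X^\theta$ and $X^{k-1}$, we get
$$
\int_{\alpha\notin\fM(X^\theta)}|S(\alpha)|\,d\alpha\ll
X^{-K(k-1)+\varepsilon}+X^{-D+\lambda-\theta(K-2)+\varepsilon}.
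$$
Both exponents are less than $-D$ for small $\varepsilon$.

Each $\alpha\in\fM(X^\theta)$ can be written as $a/q+\gamma X^{-D}$ with
$\gcd(a,q)=1$ and $q(1+|\gamma|)\le2X^{\theta+\lambda}$. Since
$\theta+\lambda<1$, Proposition \ref{p:S}(ii) applies for large $X$. Let
$\fN$ be the union of the arcs given by $q\le X^{1/6}$ and
$|\gamma|\le X^{1/6}$. These arcs are disjoint for large $X$. Summing over
$q$ and $a$ and integrating over $\gamma$, we find
$$
\int_{\fM(X^\theta)\setminus\fN}|S(\alpha)|\,d\alpha\ll
X^{-D-(K-2)/6+\varepsilon}.
$$
On $\fN$ we insert \eqref{emajor}. The error term contributes
$O(X^{-D-1/6})$. By \eqref{econv}, completing the sum over $q$ and the
integral over $\gamma$ costs $O(X^{-D-(K-2)/6+\varepsilon})$. What remains
is $X^{-D}\fS(y)\fJ(y/X^D)$.
\end{proof}

\section{Existence of good frames}

\subsection{}\label{s:type}
Fix $k\ge2$ and a partition of $\{1,\dots,n\}$ into blocks. The
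\emph{type} of a monomial $x_{i_1}\cdots x_{i_k}$ is the multiset
$\tau=\{I_1,\dots,I_k\}$ of the blocks containing $i_1,\dots,i_k$. Let
$F_\tau$ be the sum of the terms of $F$ of type $\tau$.

\begin{lem}\label{l:type}
Suppose that $I_1,\dots,I_k$ is a frame of rank $g$ in which $b$ distinct
blocks occur. Then the cone $\nabla F_\tau=0$ has codimension at most
$bg$.
\end{lem}
\begin{proof}
Let $x^{(s)}$ be the projection of $x$ to $\CC^{I_s}$. The polynomial
$\Gamma(x^{(1)},\dots,x^{(k)})$ is a nonzero multiple of $F_\tau(x)$, and
$\Gamma$ is symmetric in the arguments which belong to the same block.
Hence $(\partial_iF_\tau)_{i\in I_s}$ is a nonzero multiple of
$\Gamma_s((x^{(j)})_{j\ne s})$. Its zero set is the preimage of $Z_s$
under a linear map, so it has codimension at most $g$ by Lemma \ref{l:gr}
and \ref{s:not}. Intersect over the $b$ blocks.
\end{proof}

\begin{prop}\label{p:frames}
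Under each of the conditions {\rm(a), (b), (c)} of Theorem \ref{mt1}, the
form $F$ has a good frame.
\end{prop}
\begin{proof}
Assume that there is no good frame. We show that all three conditions
fail. Note that each monomial of $F$ has ordinary degree between $2$ and
$D$.

(a) For the monomials of ordinary degree $k$, partition the indices
according to the value of
$$
\ell_i=\lfloor(k+1)(\omega_i-1)\rfloor\ge0.
$$
In one block the $\omega_i$ differ by less than $1/(k+1)$. So each type
which occurs in $F$ is a frame of defect at most $k/(k+1)$. As it is not
good, its rank is at most
$$
2^{k-1}\max\big(D,(k+2)(k-1)\big)\le\tfrac98D^22^{k-1}.
$$
Put $u=k+1$ and $v=D-k$. A monomial $x_{i_1}\cdots x_{i_k}$ of $F$ has
$\ell_{i_1}+\dots+\ell_{i_k}\le uv$. Hence the number of types is at most
the number of partitions of integers not exceeding $uv$. For each $z>0$
this number is at most
$$
e^{zuv}\prod_{j\ge1}(1-e^{-jz})^{-1}\le\exp\big(zuv+\pi^2/(6z)\big).
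$$
The infimum over $z$ is $\exp(\pi\sqrt{2uv/3})$. This is at most $3^u6^v$,
because $\pi\sqrt{2/3}<2\sqrt{\log3\,\log6}$. Since $F$ is the sum of all
the $F_\tau$, Lemma \ref{l:type} and \ref{s:not} give
$$
n-\sigma\le\sum_{2\le k\le D}k\cdot\tfrac98D^22^{k-1}\cdot3^{k+1}6^{D-k}
\le\tfrac{27}{16}D^46^D.
$$

(c) Partition the indices according to their weight. Each type which
occurs is a frame of defect $0$, so its rank is at most $D2^k$. It
involves at most $t$ blocks. The multiplicities of the $t$ blocks in a
type of length $k$ satisfy two independent linear equations, so there are
at most $(k+1)^{t-2}$ such types. As before,
$$
n-\sigma\le\sum_{2\le k\le D}t\,D2^k(k+1)^{t-2}\le2t(D+1)^{t-2}D2^D.
$$

(b) Put $\xi=1+1/(2D)$. For the integers $m\ge0$ with $\xi^m\le D-1$, put
$$
J_m=\{i\mid\xi^m\le\omega_i<\xi^{m+1}\},\qquad
L_m=\lfloor(D-1)\xi^{-m}\rfloor .
$$
Fix $m$. Let $J_{m,l}$ be the set of $j$ such that the restriction of
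$\partial_jF$ to $\CC^{J_m}$ has a term of ordinary degree $l$. If this
set is nonempty, then $1\le l\le L_m$, and each $j$ in it satisfies
$$
l\xi^m+\omega_j\ge D-l\xi^m(\xi-1)\ge D-\tfrac12 .
$$
So $l$ copies of $J_m$ followed by $J_{m,l}$ form a frame of length $l+1$
and defect at most $1/2$. Its rank is at most $3D2^l$.

For this frame, for $x\in\CC^{J_m}$ and for $j\in J_{m,l}$, the value
$\Gamma(x,\dots,x,e_j)$ is $l!$ times the part of degree $l$ of
$\partial_jF(x)$. So the parts of degree $l$ of all the $\partial_jF$
vanish on a cone of codimension at most $3D2^l$ in $\CC^{J_m}$. On the
intersection of these cones $\nabla F$ vanishes. Hence
$$
\#J_m\le\sigma+6D\,2^{L_m}.
$$

A variable which lies in no $J_m$ has $\omega_i>D-1$ and does not occur in
$F$. There are at most $\sigma$ such variables. Since
$\log\xi\ge1/(2D+1)$, the number of values of $m$ is at most
$1+(2D+1)\log(D-1)\le2D^2-1$. For $1\le L\le D-1$, the number of $m$ with
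$L_m=L$ is at most $1+(2D+1)/L\le3D/L$. Finally, induction on $N$ shows
that $\sum_{L=1}^{N-1}2^L/L\le2^{N+1}/N$ for integers $N\ge2$. Altogether
$$
n\le2D^2\sigma+18D^2\sum_{1\le L\le D-1}\frac{2^L}{L}
\le2D^2\sigma+36D2^D.
$$
So (b) fails as well.
\end{proof}

\section{Descent from a homogeneous system}

Fix an integer $L\ge\max(3,n)$ with $2L>(w_i-1)2^{w_i}$ for all $i$. For
$w\in\{w_1,\dots,w_n\}$ put
$$
H_w(u)=\sum_{l=1}^Lu_{l,1}u_{l,2}\cdots u_{l,w}.
$$
This is an ordinary form of degree $w$ in $Lw$ variables. Its critical
locus is empty if $w=1$, and has codimension $2L$ otherwise.

\begin{lem}\label{l:rep}
The images under $H_w$ of Lebesgue measure on $[-1,1]^{Lw}$ and of the
Haar probability measure on $\Zh^{Lw}$ have continuous densities $\fj_w$
on $\RR$ and $\fs_w$ on $\Zh$. These are positive on $[-2,2]$ and on $\Zh$
respectively. Uniformly in $y\in\ZZ$,
$$
\#\{u\in\ZZ^{Lw}\mid|u|\le P,\ H_w(u)=y\}
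=P^{Lw-w}\big(\fs_w(y)\,\fj_w(y/P^w)+o(1)\big).
$$
\end{lem}
\begin{proof}
For $w=1$ this is elementary, with $\fs_1=1$ and with $\fj_1$ the $L$-fold
convolution of the indicator function of $[-1,1]$.

For $w\ge2$ it is a case of Birch's theorem, and we read it off from
Proposition \ref{p:circle}. Give all variables the weight $1$, and take
the frame consisting of $w$ copies of the set of all indices. Its defect
is $0$. Its rank is at least $2L$ by Lemma \ref{l:type}, so it is good.
This gives the formula, with the singular series as $\fs_w$ and the
singular integral as $\fj_w$. These converge absolutely, so by Fourier
inversion they are the continuous densities in question.

Such a density is positive at each value which $H_w$ takes at a
noncritical interior point. For $y\in\ZZ_p$ take $u_{1,1}=y$, $u_{1,j}=1$
for $j\ge2$, and all other coordinates zero. Then each factor of the
absolutely convergent Euler product for $\fs_w$ is positive. For
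$y\in[-2,2]$ take $u_{l,j}=c$ for $j\ge2$ and $u_{l,1}=y/(Lc^{w-1})$, with
$c<1$ close to $1$.
\end{proof}

Let $N=L\kappa$, and let $H=(H_{w_1},\dots,H_{w_n}):\CC^N\to\CC^n$, where
the components have disjoint sets of variables. For a system $F$ of
weighted forms put $G=F\circ H$. Then $G_j$ is an ordinary form of degree
$d_j$.

\begin{lem}\label{l:B}
One has $N-B(G)\ge n-B(F)$.
\end{lem}
\begin{proof}
Suppose that the gradients of some of the $G_j$ are dependent at $u$. By
the chain rule, either $u$ is a critical point of $H$, or the gradients of
the corresponding $F_j$ are dependent at $H(u)$. The critical locus of $H$
is empty or has codimension $2L\ge n$. All fibres of $H$ have dimension
$N-n$, so taking preimages preserves codimension.
\end{proof}

\begin{prop}\label{p:descent}
Suppose that the Hardy--Littlewood formula holds for $G$, for all boxes in
$[-1,1]^N$ and all residue classes. Then it holds for $F$, for all residue
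classes and all boxes $\cB$ as in Theorem \ref{mt2}.
\end{prop}
\begin{proof}
We attach three measures to $F$. On $\RR^n\times\Zh^n$, let $\mu_{F,P}$ be
$P^{\Delta-\kappa}$ times the sum of the unit masses at the points
$(P^{-1}\cdot x,\,x)$, with $x$ running over the integral zeros of $F$. On
$\RR^n$, let $\nu^\infty_{F,\eta}$ be Lebesgue measure restricted to the
set where all $|F_j|\le\eta_j$, divided by $2^R\eta_1\cdots\eta_R$. On
$\Zh^n$, let $\nu^f_{F,l}$ be $(l!)^R$ times Haar measure restricted to
the set where $F\equiv0\bmod l!$. Define the same measures for $G$, with
all weights equal to $1$, and restrict their real components to
$[-1,1]^N$.

Continuous functions on $[-1,1]^N\times\Zh^N$ are uniform limits of step
functions built from boxes and residue classes. So the hypothesis implies
that $\nu^\infty_{G,\eta}$ and $\nu^f_{G,l}$ converge weakly to finite
measures $\nu_G^\infty$ and $\nu_G^f$, and that $\mu_{G,P}$ converges
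weakly to $\nu_G^\infty\otimes\nu_G^f$. (Overlaps of adjacent closed boxes
are negligible, because $\fJ$ is additive under subdivision.)

Put $\fj(x)=\prod_i\fj_{w_i}(x_i)$ and $\fs(x)=\prod_i\fs_{w_i}(x_i)$.
These functions are continuous and bounded away from zero on $[-2,2]^n$
and $\Zh^n$. Since $G=F\circ H$, Lemma \ref{l:rep} gives
$$
H_*\nu^\infty_{G,\eta}=\fj\,\nu^\infty_{F,\eta},\qquad
H_*\nu^f_{G,l}=\fs\,\nu^f_{F,l}.
$$
Since $H(u/P)=P^{-1}\cdot H(u)$, it also gives
$$
H_*\mu_{G,P}=(1+o(1))\,(\fj\otimes\fs)\,\mu_{F,P},
$$
uniformly on $[-2,2]^n\times\Zh^n$. Put
$\nu_F^\infty=\fj^{-1}H_*\nu^\infty_G$ on $(-2,2)^n$ and
$\nu_F^f=\fs^{-1}H_*\nu^f_G$. Dividing test functions by $\fj$ and $\fs$,
we obtain
\begin{equation}\label{eweak}
\nu^\infty_{F,\eta}\to\nu^\infty_F,\qquad\nu^f_{F,l}\to\nu_F^f,\qquad
\mu_{F,P}\to\nu_F^\infty\otimes\nu_F^f
\end{equation}
against continuous functions of compact support, the real component being
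taken in $(-2,2)^n$.

We must evaluate \eqref{eweak} on $\cB$ and on $x_0+M\Zh^n$. The second
set is open and closed, so it is enough to show that the boundary of $\cB$
has $\nu_F^\infty$-measure zero. By the homogeneity of $F$ and the first
limit in \eqref{eweak},
$$
\nu_F^\infty(\tau\cdot Y)=\tau^{\kappa-\Delta}\nu_F^\infty(Y)
$$
for $0<\tau\le1$ and compact $Y\subset(-2,2)^n$. Let $Y$ be a face of
$\cB$, lying in a hyperplane $x_i=c$ with $c\ne0$. The sets $\tau\cdot Y$
with $1/2\le\tau\le1$ are pairwise disjoint and lie in $[-1,1]^n$, which
has finite measure. Hence $\nu_F^\infty(Y)=0$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{mt1}]
By Proposition \ref{p:frames} there is a good frame. Apply Proposition
\ref{p:circle} with $y=0$, and the facts recalled in \ref{s:HL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt2}]
We use the following result of Browning and Heath-Brown, see
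\cite[Corollary 1.3 and the paragraph after Theorem 1.7]{BHB}. Let $G$ be
a system of ordinary forms of degrees $d_1,\dots,d_R$ in $N$ variables,
with $N-B(G)>n_0$. Then the Hardy--Littlewood formula holds for $G$, for
all boxes in $[-1,1]^N$ and all residue classes, and the singular series
and integral converge absolutely. By Lemma \ref{l:B} this applies to
$G=F\circ H$. Proposition \ref{p:descent} then gives the formula for $F$.

Suppose that $F$ is locally soluble. As in the proof of Lemma \ref{l:rep},
its nonsingular local zeros lift to noncritical points of $H$ in
$(-1,1)^N$ and in $\ZZ_p^N$. These are nonsingular zeros of $G$. So $G$ is
locally soluble for a small box which $H$ maps into $\cB$, and for a class
modulo $M$ which $H$ maps to the class of $x_0$. For these data
$N_G(P)\gg P^{N-\Delta}$. Lemma \ref{l:rep} gives
$N_G(P)\ll P^{N-\kappa}N_F(P)$, so $\fS\fJ>0$.

Finally let $F$ be quasi-smooth. Let $F_c$, for $c\in\PP^{r_e-1}(\CC)$, be
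a linear combination of the forms of degree $e$. Each component of the
critical locus of $F_c$ is stable under weighted scaling and so contains
$0$. By Euler's identity $F_c$ vanishes on this locus. Discard one $F_j$
which occurs in $F_c$. A nonzero point of the locus at which the other
$R-1$ forms vanish would be a singular zero of $F$. Hence the locus has
dimension at most $R-1$. Letting $c$ vary, we get $B(F)\le2R-2$. The last
assertion now follows from the inequality
$n_0+R-1\le\Delta^22^{\max_jd_j-1}$ of \cite[Theorem 1.6]{BHB}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mt3}]
The weighted number of orbits is half the number of primitive zeros. Each
nonzero integral vector is $m\cdot x$ for a unique integer $m\ge1$ and a
unique primitive $x$. By M\"obius inversion the count equals
$$
\frac12\sum_{m\le P}\mu(m)\big(N_F(P/m)-1\big).
$$
The hypotheses imply $\kappa-\Delta\ge2$, and
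$N_F(P)\ll P^{\kappa-\Delta}$ for $P\ge1$. The formula follows by
dominated convergence. Nonzero local zeros are nonsingular, and they can
be scaled into $(-1,1)^n$, resp.\ into $\ZZ_p^n$. So if they exist at all
places, $F$ is locally soluble and the constant is positive.
\end{proof}

\end{document}
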